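\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\al}{\alpha}
\newcommand{\mm}{{\bf m}}
\newcommand{\oD}{\overline D}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[The type of a union of two plane curves]
{The exact range of the type of a union of two plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe, Dimca and Pokora proved that adding a curve of degree $e$ to a reduced complex plane curve raises its type by at most $e$. We find all the values taken by the type of the union, for any given degrees of the two curves and any given type of the first one. When the first curve has large degree, all these values occur with the second curve prescribed arbitrarily. We also prove a sharper upper bound, which is an equality for any two curves meeting transversally, and a lower bound in terms of Tjurina numbers. As an application, we list the conic-line arrangements of degree $d$ and type at least $d-2$, which answers a question of the same authors.
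\end{abstract}

\maketitle

\section{Introduction}

Let $S=\C[x,y,z]$, with its standard grading, and let $\mm=(x,y,z)$. By a curve we mean a reduced curve $C:f=0$ in $\PP^2$, of any degree $d\geq 1$. Its Jacobian syzygies form the graded $S$-module
$$D_0(f)=\{(a,b,c)\in S^3 \ : \ af_x+bf_y+cf_z=0\}.$$
The degrees $d_1(C)\leq d_2(C)\leq\ldots$ of a minimal set of homogeneous generators of $D_0(f)$ are the {\it exponents} of $C$. We write $\tau(C)$ for the total Tjurina number of $C$. In \cite{ADP}, Abe, Dimca and Pokora introduced the {\it type}
$$t(C)=d_1(C)+d_2(C)+1-d.$$
This is a non-negative integer. It is $0$ exactly for the free curves and $1$ exactly for the plus-one generated ones, see \cite[Theorem 2.3]{3syz}.

Throughout the paper, $C_1:f_1=0$ and $C_2:f_2=0$ are curves without common components. When their union $C:f=f_1f_2=0$ is considered, we set
$$e_i=\deg C_i,\qquad t_i=t(C_i),\qquad m_i=d_1(C_i),\qquad d=e_1+e_2.$$
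The two curves are {\it transversal} if they meet in $e_1e_2$ distinct points. Our starting point is the following result.

\begin{thm}[{\cite[Theorems 1.4 and 1.7]{ADP}}]
\label{thmADP}
One has
$$t(C_1\cup C_2)\leq\min\{t_1+e_2,\ t_2+e_1\}.$$
If $C_2$ is smooth and transversal to $C_1$, and $d_2(C_1)\leq e_1-2$, then $t(C_1\cup C_2)=t_1+e_2$.
\end{thm}

In the opposite direction, deleting a line from a free curve gives a curve of type at most $1$, see \cite{Abe,POG,MP}, and deleting a smooth conic gives a curve of type at most $2$, see \cite{Mac}. On the other hand, \cite[Remark 3.2]{ADP} shows that the type can drop by an arbitrarily large amount in a union. Our main result describes all the possibilities.

\begin{thm}
\label{thmA}
Let $e_1,e_2\geq1$ and $s,t\geq0$ be integers. There are curves $C_1$ and $C_2$ of degrees $e_1$ and $e_2$, without common components, such that
$$t(C_1)=s\quad\text{and}\quad t(C_1\cup C_2)=t$$
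if and only if one of the following holds.
\begin{enumerate}
\item $s\leq e_1-3$ and $s-e_2\leq t\leq s+e_2$.
\item $s\in\{e_1-2,e_1-1\}$ and $s-e_2\leq t\leq s+e_2-1$.
\end{enumerate}
\end{thm}

The inequality $t\geq s-e_2$ is elementary, and the substance of the theorem is the existence statement. For this we construct, for every degree and every possible type $s\geq 1$, a curve which becomes free after adding only $s$ lines.

The curves $C_2$ used in this proof are very special. The next result shows that, for $e_1$ large, any curve can play the role of $C_2$, whatever its type and its singularities.

\begin{thm}
\label{thmB}
Let $C_2$ be any curve, of degree $e_2$, and let $s,t\geq0$ be integers with $|s-t|\leq e_2$. Then for every integer $e_1\geq\min\{s,t\}+300e_2^3$ there is a curve $C_1$ of degree $e_1$, having no common component with $C_2$, such that $t(C_1)=s$ and $t(C_1\cup C_2)=t$.
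\end{thm}

Some hypothesis on $e_1$ is needed here, since $|t-t_2|\leq e_1$ by Theorem \ref{thmA}. We do not claim that the cubic bound is optimal, and we do not determine the range for a prescribed $C_2$ below this bound.

Now let both curves be given. We define
$$T=\min\{t_1+e_2,\ t_2+e_1,\ m_1+m_2+1,\ m_1+e_2-1,\ m_2+e_1-1\}$$
and
$$\ell=\tau(C_1\cup C_2)-\tau(C_1)-\tau(C_2)-e_1e_2.$$
Equivalently, $T=p_1+p_2+1-d$, where $p_1\leq p_2$ are the two smallest entries of the list
\begin{equation}
\label{list}
d_1(C_1)+e_2,\quad d_2(C_1)+e_2,\quad d_1(C_2)+e_1,\quad d_2(C_2)+e_1,\quad d-2.
\end{equation}
The following estimate contains both parts of Theorem \ref{thmADP}.

\begin{thm}
\label{thmC}
For any two curves without common components, one has $\ell\geq0$ and
$$T+1-\sqrt{4\ell+1}\ \leq\ t(C_1\cup C_2)\ \leq\ T.$$
If $C_1$ and $C_2$ are transversal, then $t(C_1\cup C_2)=T$, and the first two exponents of $C_1\cup C_2$ are $p_1$ and $p_2$.
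\end{thm}

The gain can be arbitrarily large. If each $C_i$ consists of $n\geq2$ concurrent lines, then $T=1$, while the bound in Theorem \ref{thmADP} is $n$.

\begin{cor}
\label{corS}
Let $C_2$ be smooth and transversal to $C_1$. Then
$$t(C_1\cup C_2)=\begin{cases}t_1+e_2&\text{if } t_1<m_1, \text{ that is, if } d_2(C_1)\leq e_1-2,\\ t_1+e_2-1&\text{otherwise.}\end{cases}$$
If moreover $e_2\geq2$, then the full list of exponents of $C_1\cup C_2$ consists of $d-2$ and of all the numbers $d_j(C_1)+e_2$.
\end{cor}

The second case of this formula explains the quintics of type $3$ obtained in \cite[Section 5]{DS3} from quartics of type $3$, for which a general statement is asked there. The last claim was proved in \cite[Theorem 1.16]{ADP} when $C_2$ is a conic and $C_1$ is a free conic-line arrangement with $m_1\geq2$. For nodal curves with smooth components, see \cite{DSgen} and the references given there.

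We can also say exactly when the bound in Theorem \ref{thmADP} is optimal in terms of the data which appear in it.

\begin{cor}
\label{corM}
Fix integers $0\leq t_i\leq e_i-1$ for $i=1,2$, and set $c_i=e_i-1-t_i$. The maximum of $t(C_1\cup C_2)$ over all pairs of curves with these degrees and types is
$$\min\{t_1+e_2,\ t_2+e_1\}-\varepsilon,$$
where $\varepsilon=1$ if $\max\{c_1,c_2\}\leq1$ or if $c_1=c_2$ is odd, and $\varepsilon=0$ otherwise.
\end{cor}

Our last result answers \cite[Question 1.9]{ADP}. It shows that the three examples noticed in that paper are the only ones.

\begin{cor}
\label{corQ}
A curve of degree $d$ with at least three irreducible components has type at most $d-3$. A conic-line arrangement of degree $d$ containing a smooth conic has type at least $d-2$ if and only if it is a smooth conic, a smooth conic with a transversal line, or a pair of transversal smooth conics.
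\end{cor}

In Section 2 we set up two exact sequences, one for unions and one for pencils. Theorem \ref{thmC} and its corollaries are proved in Section 3. They are used in the constructions of Sections 4 and 5, which prove Theorems \ref{thmA} and \ref{thmB}.

\section{Some preliminary results}

We view the elements of $S^3$ as derivations of $S$, graded by the degree of their coordinates, and we use the scalar and cross products on $S^3$. Let $E=(x,y,z)$ be the Euler derivation. For a reduced form $f$ we set
$$D(f)=\{\theta\in S^3 \ : \ \theta(f)\in(f)\},\qquad \oD(f)=D(f)/SE.$$
If $\deg f\geq1$, then $D(f)=D_0(f)\oplus SE$, and we identify $D_0(f)$ with $\oD(f)$. All these modules lie in $\oD(1)=S^3/SE$, which is embedded in $S^3$ by $\theta\mapsto E\times\theta$. The module $D_0(f)$ has projective dimension at most $1$, being a second syzygy module of the Milnor algebra $M(f)=S/(f_x,f_y,f_z)$. For $k\geq0$ one has
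\begin{equation}
\label{hilb}
\dim D_0(f)_k=3P(k)-P(k+d-1)+\dim M(f)_{k+d-1},
\end{equation}
where $d=\deg f$ and $P(k)=\binom{k+2}{2}$. The last term equals the total Tjurina number for $k$ large.

In the next lemma, (1) and (2) are well known, see \cite{3syz,ADP,Mac2}. Claim (3) for $j=1$ is \cite[Theorem 5.1]{DIS}, and the upper bound for $j=2$ is in the proof of \cite[Theorem 1.4]{ADP}. Independence always means linear independence over $S$.

\begin{lem}
\label{lem1}
Let $C:f=0$ be a curve of degree $d$.
\begin{enumerate}
\item If $r_1\in D_0(f)$ is non-zero of degree $d_1(C)$, then every element of $D_0(f)$ dependent on $r_1$ lies in $Sr_1$. There are two independent elements of degrees $d_1(C)$ and $d_2(C)$, and the degrees $k_1\leq k_2$ of any two independent homogeneous elements satisfy $k_j\geq d_j(C)$.
\item One has $d_2(C)\leq d-1$, and hence $t(C)\leq d_1(C)\leq d-1$.
\item If $C=C_1\cup C_2$, then $d_j(C_1)\leq d_j(C)\leq d_j(C_1)+e_2$ for $j=1,2$. In particular, $|t(C)-t(C_1)|\leq e_2$.
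\end{enumerate}
\end{lem}

\begin{proof}
The coordinates of $r_1$ are coprime, by the minimality of its degree. This gives the first claim in (1), and so the first two minimal generators are independent. The last claim in (1) holds since all the elements of degree less than $d_2(C)$ lie in $Sr_1$. For (2), note that the Koszul syzygies $c\times\nabla f$, with $c\in\C^3$, have degree $d-1$ and span a module of rank $2$. Claim (3) follows from (1) and from
$$f_2\oD(f_1)\subset\oD(f)=\oD(f_1)\cap\oD(f_2)\subset\oD(f_1).\qedhere$$
\end{proof}

\subsection{An exact sequence for unions}
Consider the derivation
$$\eta=\frac{\nabla f_1\times\nabla f_2}{e_1e_2},$$
which has degree $d-2$ and kills both $f_1$ and $f_2$. Set
$$N=\oD(f_1)(-e_2)\oplus\oD(f_2)(-e_1)\oplus S(2-d).$$
A sequence of logarithmic tangent sheaves related to the one below, with a cokernel of finite length, appears in \cite[Section 6]{Pok}.

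\begin{prop}
\label{propU}
There is an exact sequence of graded $S$-modules
$$0\to S(1-d)^3\stackrel{\iota}{\longrightarrow}N\stackrel{\pi}{\longrightarrow}\oD(f_1f_2)\to Q\to0,$$
where
$$\iota(v)=\Big(\frac{v\times\nabla f_1}{e_1},\ \frac{v\times\nabla f_2}{e_2},\ E\cdot v\Big),\qquad \pi(\theta_1,\theta_2,g)=f_2\theta_1-f_1\theta_2+g\eta,$$
and $\dim Q_k\leq\ell$ for every $k$. In particular $\ell\geq0$, and $Q=0$ if $C_1$ and $C_2$ are transversal.
\end{prop}

\begin{proof}
For $(\theta_1,\theta_2,g)\in N$, set $w_i=E\times\theta_i+g\nabla f_i/e_i$. The pair $(w_1,w_2)$ determines the triple, because $E\cdot w_i=gf_i$. The formula for the double cross product gives
$$E\times\pi(\theta_1,\theta_2,g)=f_2w_1-f_1w_2,$$
and it shows that the pair attached to $\iota(v)$ is $(f_1v,f_2v)$. Hence $\iota$ is injective and $\pi\iota=0$. Conversely, $f_2w_1=f_1w_2$ implies $(w_1,w_2)=(f_1v,f_2v)$ for some $v\in S^3$, as $f_1$ and $f_2$ are coprime. So the sequence is exact, with $Q$ the cokernel of $\pi$.

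By \eqref{hilb}, for $k$ large we have
\begin{align*}
\dim Q_k={}&\tau(C)-\tau(C_1)-\tau(C_2)+3P(k)-P(k+d-1)\\
&-3P(k-e_2)+P(k+e_1-e_2-1)\\
&-3P(k-e_1)+P(k+e_2-e_1-1)\\
&-P(k+2-d)+3P(k+1-d).
\end{align*}
Using $P(k+a)=P(k)+a(k+3/2)+a^2/2$, one finds that the terms involving $P$ add up to $-e_1e_2$. Thus $\dim Q_k=\ell$ for $k$ large.

The image $N'$ of $\pi$ is the quotient of a module of projective dimension at most $1$ by a free submodule. So it has projective dimension at most $1$, and $H^1_{\mm}(N')=0$. As $\oD(f_1f_2)$ is torsion free, we get $H^0_{\mm}(Q)=0$. Therefore the multiplication by a general linear form is injective on $Q$, and $\dim Q_k$ is a non-decreasing function of $k$. Finally, transversal curves meet in $e_1e_2$ nodes of $C$, and then $\ell=0$.
\end{proof}

\subsection{An exact sequence for pencils}
Let $F,G$ be coprime forms of the same degree $k\geq1$, and assume that
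$$\al=F\nabla G-G\nabla F$$
has finitely many zeros in $\PP^2$. We write $\al(\theta)=\al\cdot\theta=F\theta(G)-G\theta(F)$, and we note that $\al(E)=0$. The derivation $\delta=\nabla F\times\nabla G$ satisfies $E\times\delta=-k\al$. It was used to study the freeness of unions of members of a pencil in \cite{Val,Mich,DIMSV}. The sequence below is a form of the Bourbaki sequence of \cite[Section 3]{3syz}, adapted to this setting.

We call an irreducible curve, or its equation, {\it vertical} if it lies in a member of the pencil spanned by $F$ and $G$. For a reduced form $g$ with no vertical factor, consider the ideal
$$K_g=\al(D(g))\subset S.$$
Its stalk $K_{g,p}$ at $p\in\PP^2$ consists of the germs $\al(\xi)$, where $\xi$ is a germ of vector field tangent to $g=0$. If $p$ is not a base point, and $\phi$ is one of $G/F$ and $F/G$ which is regular at $p$, this means that
\begin{equation}
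\label{stalk}
K_{g,p}=\{\xi(\phi) \ : \ \xi\text{ is tangent to } g=0\}.
\end{equation}
By faithful flatness, these stalks may be computed in analytic coordinates.

\begin{prop}
\label{propP}
Let $g$ be a non-constant reduced form with no vertical factor, and let $h$ be a product of distinct vertical forms, possibly $h=1$. Set
$$I=(K_g:h),\qquad \rho=\deg g+2k-2,\qquad \sigma=\deg h+1-2k.$$
\begin{enumerate}
\item A derivation $\theta$ lies in $D(h)$ if and only if $h$ divides $\al(\theta)$.
\item The ideal $I$ is saturated, and there is an exact sequence
$$0\to S(-\rho)\stackrel{g\delta}{\longrightarrow}\oD(gh)\stackrel{\al/h}{\longrightarrow}I(-\sigma)\to0.$$
\item Let $s_1\leq s_2$ be the degrees of the first two minimal generators of $I$, with $s_2=\infty$ if $I$ is principal. The first two exponents of the curve $gh=0$ are the two smallest of the numbers $\rho$, $s_1+\sigma$, $s_2+\sigma$. In particular, if $\sigma\geq\rho$, then this curve has first exponent $\rho$ and type $s_1=\indeg I$.
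\end{enumerate}
\end{prop}

\begin{proof}
At a general point of an irreducible curve $u=0$, the vector $\al$ is non-zero and proportional to the gradient of $\phi$. Hence $u$ is vertical if and only if $\al$ and $\nabla u$ are proportional along this curve. This gives (1). Since $E\cdot\nabla u$ vanishes on the curve and $E\times\delta=-k\al$, it also shows that $\delta\in D(u)$ if and only if $u$ is vertical.

By (1), the map $\al/h$ is well defined and has image $I$. If $\al(\theta)=0$, then $\det(E,\delta,\theta)=0$, so $E\times\theta$ is proportional to $E\times\delta$. The coordinates of $E\times\delta$ are coprime, hence $\theta=u\delta$ in $\oD(1)$ for some $u\in S$. Such an element lies in $\oD(gh)$ exactly when $g$ divides $u$. So the sequence is exact. It shows that $I$ has projective dimension at most $1$, and therefore $I$ is saturated.

The modules $\oD(gh)$ and $I(-\sigma)$ agree in degrees less than $\rho$. This proves (3) if $s_2+\sigma<\rho$. Otherwise, note that $g\delta$ and a lift of a generator of $I$ of degree $s_1$ are independent, and that the elements of degree less than $\max\{\rho,s_1+\sigma\}$ are all multiples of one of these two. We conclude by Lemma \ref{lem1} (1).
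\end{proof}

\section{The proofs of Theorem \ref{thmC} and of Corollaries \ref{corS}, \ref{corM} and \ref{corQ}}

\subsection{Proof of Theorem \ref{thmC}}

{\bf Step 1.} We prove that $t(C)\leq T$. By Lemma \ref{lem1} (3) and by symmetry, it is enough to show that
$$t(C)\leq m_1+m_2+1\quad\text{and}\quad t(C)\leq m_1+e_2-1.$$
Choose non-zero elements $\theta_i\in\oD(f_i)$ of degree $m_i$.

If $\theta_1$ and $\theta_2$ are independent, the first inequality follows from Lemma \ref{lem1} (1) applied to $f_2\theta_1$ and $f_1\theta_2$. Otherwise $u_2\theta_1=u_1\theta_2$ for some coprime forms $u_1,u_2$. Then $u_1$ divides the coordinates of $E\times\theta_1$, so $\deg u_1\leq m_1+1$. The element $u_1\theta_2$ lies in $\oD(f_1)\cap\oD(f_2)=\oD(f)$, and hence
$$t(C)\leq d_1(C)\leq m_1+m_2+1.$$

The second inequality follows from $t(C)\leq d_1(C)$, unless $d_1(C)=m_1+e_2$. In that case $f_2\theta_1$ has minimal degree in $\oD(f)$. By Proposition \ref{propU}, the map $\pi$ is injective in degrees at most $d-2$, so $\eta\notin Sf_2\theta_1$. By Lemma \ref{lem1} (1), the elements $f_2\theta_1$ and $\eta$ are independent, and
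$$t(C)\leq(m_1+e_2)+(d-2)+1-d=m_1+e_2-1.$$

{\bf Step 2.} We prove the lower bound. The elements $f_2\theta_1$, $f_1\theta_2$ and $\eta$ of $\oD(f)$ are non-zero, so $d_1(C)\leq p_1$. Set
$$j_1=p_1-d_1(C),\qquad j_2=\max\{p_2-d_2(C),0\},\qquad j=j_1+j_2.$$
Then $T-t(C)\leq j$. We compare dimensions in degree $k=p_2-1$. The definition of $p_1$ and $p_2$ gives $\dim N_k=\binom{p_2-p_1+1}{2}$. Since the first two generators of $\oD(f)$ are independent, Proposition \ref{propU} yields
\begin{align*}
\ell\geq\dim Q_k&\geq\binom{p_2-p_1+j_1+1}{2}+\binom{j_2+1}{2}-\binom{p_2-p_1+1}{2}\\
&\geq\binom{j_1+1}{2}+\binom{j_2+1}{2}\geq\frac{j(j+2)}{4}.
\end{align*}
Hence $j\leq\sqrt{4\ell+1}-1$, as required.

For transversal curves we have $\ell=0$, so $j_1=j_2=0$. Thus $d_1(C)=p_1$ and $d_2(C)\geq p_2$, and Step 1 forces $d_2(C)=p_2$. \qed

\begin{ex}
For $f_1=xyz$ and $f_2=(x-z)(y-z)$, the union is free and $T=\ell=2$, so the lower bound is attained. For $f_1=x^n+y^n+z^n$ and $f_2=x^n+y^n$ with $n\geq3$, the union is free by \cite[Corollary 1.6]{DIPS}. The two curves meet in $n$ singularities $A_{2n-1}$, hence $\ell=n(n-1)$, and
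$$T-t(C)=n-1=\tfrac12\big(\sqrt{4\ell+1}-1\big).$$
So the error term in Theorem \ref{thmC} has the right order of magnitude.
\end{ex}

\subsection{Proof of Corollary \ref{corS}}
As $C_2$ is smooth, $d_1(C_2)=d_2(C_2)=e_2-1$. The list \eqref{list} becomes
$$m_1+e_2,\quad d_2(C_1)+e_2,\quad d-1,\quad d-1,\quad d-2.$$
If $d_2(C_1)\leq e_1-2$, its two smallest entries are the first two. Otherwise $d_2(C_1)=e_1-1$ and $m_1=t_1$, and they are the first and the last. The formula for the type now follows from Theorem \ref{thmC}.

For the exponents, tensor the sequence of Proposition \ref{propU}, in which $Q=0$, with $S/\mm=\C$. If $e_2\geq2$, the three Koszul syzygies minimally generate $D_0(f_2)$, so the second component of $\iota\otimes\C$ is an isomorphism. Hence
$$\oD(f)\otimes\C\simeq\big(\oD(f_1)(-e_2)\oplus S(2-d)\big)\otimes\C,$$
which is our claim. \qed

\subsection{Proof of Corollary \ref{corM}}
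Set $\lambda_i=e_i-1-m_i$. The inequality $m_i\leq d_2(C_i)$ gives $\lambda_i\geq\lceil c_i/2\rceil$, and we have
$$d-1-T=\max\{c_1,\ c_2,\ \lambda_1+\lambda_2,\ \lambda_1+1,\ \lambda_2+1\}.$$
For $\lambda_i=\lceil c_i/2\rceil$ this maximum is $\max\{c_1,c_2\}+\varepsilon$. This proves the upper bound.

Two curves become transversal after moving one of them by a general projective transformation. So it remains to find, for $0\leq c\leq e-1$, a curve of degree $e$, type $e-1-c$ and first exponent $e-1-\lceil c/2\rceil$. For $c=0$ take a smooth curve, and for $c=1$ take a line and a transversal smooth curve. For $c\geq2$, let $a=\lfloor c/2\rfloor$ and $b=\lceil c/2\rceil$. By Saito's criterion \cite{Saito}, the arrangement
$$z(x^a-z^a)(y^b-z^b)=0$$
is free, with basis $(x^a-z^a)\partial_x$, $(y^b-z^b)\partial_y$. If $e>c+1$, add to it a transversal smooth curve of degree $e-1-c$. Theorem \ref{thmC} shows that these curves have the required invariants. \qed

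\subsection{Proof of Corollary \ref{corQ}}
A reducible curve of degree $d$ has $d_1\leq d-2$, since $\eta\ne0$ in $\oD(f)$. If $C$ has at least three components, write $C=C_1\cup C_2$ with $C_1$ reducible. Then $t(C)\leq m_1+e_2-1\leq d-3$.

A smooth conic has type $1$, and a union of two transversal smooth curves has type $d-2$ by Corollary \ref{corS}. It remains to exclude the union $C$ of a smooth conic with a line or a smooth conic which is not transversal to it. If $t(C)\geq d-2$, then $d_1(C)=d-2$ and $d_2(C)=d-1$, so $\dim D_0(f)_{d-2}=1$. A contact of order $i$ contributes $2i-1$ to $\tau(C)$. Hence $\tau(C)=3$ if $d=3$, and $\tau(C)\geq5$ if $d=4$. The Hilbert function of a finite scheme increases strictly until it reaches the length of the scheme, so $\dim M(f)_k\geq\min\{k+1,\tau(C)\}$. Now \eqref{hilb} gives $\dim D_0(f)_1\geq9-10+3=2$ for $d=3$, and $\dim D_0(f)_2\geq18-21+5=2$ for $d=4$. This is a contradiction. \qed

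\section{The proof of Theorem \ref{thmA}}

\subsection{A family of curves}
Fix integers $a\geq2$ and $1\leq s\leq a-1$. Let $\psi(y)$ be the polynomial of degree $a-1$ such that
$$\psi(0)=0,\qquad\psi(1)=1,\qquad\psi'(y)=c\,y^{a-s-1}(1-y)^{s-1}$$
for some constant $c>0$. Then $0$ is a root of $\psi$ of multiplicity $a-s$, and $1$ is a root of $\psi-1$ of multiplicity $s$. All the other roots of these two polynomials are simple. So $\psi$ has $s$ distinct roots and $\psi-1$ has $a-s$ distinct roots. Set $\Psi(x,y)=x^{a-1}\psi(y/x)$ and consider
$$B:\ g=z^a-\big(az-(a-1)x\big)\Psi(x,y)=0.$$

Let $o=(0:0:1)$, and note that $o\notin B$. Let $L_1,\ldots,L_s$ be the lines $y=y_0x$ with $\psi(y_0)=0$, and let $L'_1,\ldots,L'_{a-s}$ be those with $\psi(y_0)=1$. We continue the second list by arbitrary new lines $L'_n$ through $o$, for $n>a-s$. For $0\leq i\leq s$ and $n\geq0$, set
$$B_{i,n}=B\cup L_1\cup\ldots\cup L_i\cup L'_1\cup\ldots\cup L'_n.$$
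The idea of making a curve free by adding concurrent lines is taken from \cite{DIPS}. The point of our choice of $B$ is that the least number of lines allowed by Lemma \ref{lem1} (3) is enough.

\begin{prop}
\label{propB}
The curve $B$ is reduced and $t(B)=d_1(B)=s$. Moreover, $t(B_{i,n})=s-i$ if $i=s$ and $n\geq0$, and also if $1\leq i\leq s$ and $n\in\{0,1\}$.
\end{prop}

\begin{proof}
{\bf Step 1.} We have $g_z=a(z^{a-1}-\Psi)$, and
$$g\equiv(a-1)z^{a-1}(x-z)\pmod{g_z}.$$
As $\Psi(0,1)\ne0$, the common zeros of $g$ and $g_z$ are the points $(1:y_0:z_0)$ with $z_0\in\{0,1\}$ and $\psi(y_0)=z_0$. There are finitely many of them, so $B$ is reduced.

We use the pencil $F=x$, $G=y$, for which $\al=(-y,x,0)$ and $B$ has no vertical component. The stalk $K_{g,o}$ is the maximal ideal. By \eqref{stalk}, $K_{g,p}$ is the unit ideal at any $p\ne o$ where $g\ne0$ or $g_z\ne0$. Near one of the points $p=(1:y_0:z_0)$ found above, $B$ is given by $\varphi(z)=\psi(y)$, where
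$$\varphi(z)=\frac{z^a}{az-a+1},\qquad\varphi'(z)=\frac{a(a-1)z^{a-1}(z-1)}{(az-a+1)^2}.$$
So there are local coordinates $Y=Y(y)$, $Z=Z(z)$ at $p$ in which $B$ is $Z^\nu=Y^\mu$. Here $\mu\geq1$, while $\nu=a$ if $z_0=0$ and $\nu=2$ if $z_0=1$. By Saito's criterion, the vector fields tangent to $B$ at $p$ are generated by
$$\nu Y\partial_Y+\mu Z\partial_Z\quad\text{and}\quad\nu Z^{\nu-1}\partial_Y+\mu Y^{\mu-1}\partial_Z.$$
Hence $K_{g,p}=(y-y_0,(z-z_0)^{\nu-1})$. The scheme defined by $K_g$ is thus the disjoint union of
\begin{enumerate}
\item[(a)] the reduced point $o$;
\item[(b)] a subscheme of length $a-1$ of each of the lines $L_1,\ldots,L_s$;
\item[(c)] the $a-s$ reduced points where the line $z=x$ meets $L'_1,\ldots,L'_{a-s}$.
\end{enumerate}
If $h=0$ is a union of lines through $o$, then $(K_g:h)$ is the ideal of those pieces which do not lie on $h=0$. In Proposition \ref{propP} we have $\rho=a$ and $\sigma=\deg h-1$.

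{\bf Step 2.} Take $h=1$, and let $h_0$ be the equation of $L_1\cup\ldots\cup L_s$. A form in $K_g$ of degree at most $a-1$ vanishes on a subscheme of length $a$ of each $L_i$, by (a) and (b). So it is divisible by $h_0$. The quotient has degree less than $a-s$ and vanishes at the points in (c), so it is divisible by $z-x$. Conversely, $(z-x)h_0\in K_g$. Hence $s_1=s+1$ and $s_2\geq a$. Proposition \ref{propP} (3) and Lemma \ref{lem1} (2) give $d_1(B)=s$ and $d_2(B)=a-1$. Thus $t(B)=s$.

{\bf Step 3.} For $B_{s,n}$ we have $\sigma=s+n-1$. If $n<a-s$, then $I$ is the ideal of $a-s-n$ collinear points. So $(s_1,s_2)=(1,a-s-n)$, and the first two exponents are $s+n$ and $a-1$. If $n\geq a-s$, then $I=S$, and they are $a$ and $s+n-1$, in some order. In both cases $t(B_{s,n})=0$. Lemma \ref{lem1} (3), applied to $B\subset B_{i,0}\subset B_{s,0}$, now gives $t(B_{i,0})=s-i$.

Finally, consider $B_{i,1}$ with $i\geq1$, for which $\sigma=i$. Let $\theta$ be a derivation of degree at most $a-1$ tangent to $B_{i,1}$. Its image in $I$ has degree at most $a-2$, so it vanishes on $L_{i+1},\ldots,L_s$ by (b). By Proposition \ref{propP} (1), $\theta$ is tangent to $B_{s,1}$. So the modules $\oD$ of $B_{i,1}$ and $B_{s,1}$ agree in degrees at most $a-1$. Since
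$$d_j(B_{i,1})\leq d_j(B_{s,1})\leq a\qquad\text{for } j=1,2,$$
these two curves have the same first two exponents. Hence $t(B_{i,1})=s-i$.
\end{proof}

\begin{ex}
For $a=3$ and $s=2$, the curve $B$ is a nodal cubic and $L_1,L_2$ are two of its inflectional tangents. For $a=4$ and $s=3$, the curve $B$ is a quartic with one ordinary cusp, and $L_1,L_2,L_3$ are concurrent lines meeting it in one point each. The septic $B_{3,0}$ has singularities $A_2+3A_7+D_4$, and it is free with exponents $(3,3)$.
\end{ex}

\subsection{Proof of Theorem \ref{thmA}}
Suppose that $C_1$ and $C_2$ exist. Lemma \ref{lem1} gives $s\leq e_1-1$ and $|t-s|\leq e_2$. If $s\geq e_1-2$, then $d_1(C_1)+d_2(C_1)\geq2e_1-3$, so $d_2(C_1)=e_1-1$ and $m_1=s$. Theorem \ref{thmC} then gives $t\leq s+e_2-1$.

Conversely, assume (1) or (2), and set $j=s+e_2-t$. Then
$$0\leq j\leq\min\{2e_2,\ s+e_2\}.$$
Recall that $n$ concurrent lines have exponents $(0,n-1)$.

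{\bf Case 1: $j=0$.} Here $s\leq e_1-3$. Let $C_1$ consist of $e_1-s-1\geq2$ concurrent lines and of a transversal smooth curve of degree $s+1$. By Theorem \ref{thmC}, its first two exponents are $s+1$ and $e_1-2$, so $t(C_1)=s$. By Corollary \ref{corS}, we can take for $C_2$ a smooth curve of degree $e_2$ transversal to $C_1$.

{\bf Case 2: $j\geq1$ and $s=0$.} Here $t\leq e_2-1$. Let $C_1$ consist of $e_1$ lines through a point. Let $C_2$ consist of $e_2-t-1$ further lines through this point and of a smooth curve of degree $t+1$ transversal to all these lines. The union has type $t$, by Corollary \ref{corS}.

{\bf Case 3: $j\geq1$ and $s\geq1$.} Take $C_1=B$, with $a=e_1$. If $j=1$, a transversal smooth curve $C_2$ works by Corollary \ref{corS}, because $t(B)=d_1(B)$. If $j\geq2$, set
$$i=\min\{s,\lfloor j/2\rfloor\},\qquad n=j-2i,\qquad r=e_2-i-n.$$
Then $i\geq1$, and either $i=s$ or $n\in\{0,1\}$. Moreover $r\geq0$, since $i+n=\max\{j-s,\lceil j/2\rceil\}\leq e_2$. Proposition \ref{propB} and Lemma \ref{lem1} (3) give
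$$t(B_{i,n})=s-i<s\leq d_1(B_{i,n}).$$
Let $C_2$ consist of the $i+n$ lines added to $B$ in $B_{i,n}$ and, if $r>0$, of a smooth curve of degree $r$ transversal to $B_{i,n}$. By Corollary \ref{corS},
$$t(C_1\cup C_2)=s-i+r=s+e_2-j=t.$$
This completes the proof. \qed

\section{The proof of Theorem \ref{thmB}}

We write $e=e_2$ and $j=\max\{|s-t|,1\}$, so that $1\leq j\leq e$. We refer to $s>t$ as Case I, and to $s\leq t$ as Case II. The plan is to build a pencil for which the ideals of Proposition \ref{propP} are either $S$ or a complete intersection of initial degree $j$.

\medskip

{\bf Step 1. The pencil.} Choose $v\in S_e$ coprime to $f_2$ and vanishing on $\Sing C_2$, for instance a general element of degree $e$ of the Jacobian ideal of $f_2$. Choose a smooth curve $u=0$ of degree $j$, transversal to $C_2$, such that $v$ has no zero on the set $Z=C_2\cap\{u=0\}$. The ideal of $Z$ is $I_Z=(u,f_2)$, so
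$$\indeg I_Z=j.$$
Note that $Z$ meets every component of $C_2$. We set
$$F=uf_2\ \text{ in Case I},\qquad F=u^2v+wf_2\ \text{ in Case II},$$
with $w\in S_{2j}$ general. Then $k=\deg F$ satisfies $e+j\leq k\leq3e$. Let
$$G=vv'+w'f_2,$$
where $v'\in S_{k-e}$ has no zero on $Z$ and $w'\in S_{k-e}$ is general.

The form $G$ has no zero on $Z$, so it is coprime to $f_2$. As $w'$ is general, $G$ is not divisible by any other factor of $F$ either. Hence $F$ and $G$ are coprime. The base locus $\Sigma$ of their pencil contains $C_2\cap\{v=0\}$, hence $\Sing C_2$, and it is disjoint from $Z$. We claim that the following hold on $\PP^2\setminus\Sigma$.
\begin{enumerate}
\item[(i)] In Case I, the singular points of $F=0$ are the points of $Z$, and they are nodes. In Case II, the curve $F=0$ is smooth and meets $C_2$ exactly in $Z$, with contact of order $2$ at each point.
\item[(ii)] The singular points of the other members of the pencil are nodes, and they do not lie on $C_2$.
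\end{enumerate}
Claim (i) is clear in Case I. In Case II, the curve $F=0$ is smooth off $C_2$ by Bertini's theorem. On $C_2$ we have $F=u^2v$, and on $Z$ we have $\nabla F=w\nabla f_2\ne0$. This proves (i).

To prove (ii), note that the differentials of the functions $w'f_2/F$, for $w'\in S_{k-e}$, span the cotangent space at every point where $f_2F\ne0$. So the map sending $(p,w')$ to the differential of $G/F$ at $p$ is transversal to the zero section over this open set. By Sard's theorem, for $w'$ general, the critical points of $G/F$ in this set are non-degenerate. This settles Case I. In Case II, the restriction of $G/F$ to $C_2$ is $v'/u^2$. It does not depend on $w'$, and it has a pole on every component. So it has finitely many critical points on the smooth curve $C_2\setminus\{F=0\}$. At each of them the differential of $w'f_2/F$ can be any conormal vector to $C_2$. For $w'$ general, none of these points is therefore critical for $G/F$, and (ii) follows.

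By (i) and (ii), all the members of the pencil are reduced, and $\al$ has finitely many zeros. All the components of $C_2$ are vertical in Case I, and none is vertical in Case II.

\medskip

{\bf Step 2. The ideals $K_g$.} Write
$$e_1-\min\{s,t\}=nk+r,\qquad1\leq r\leq k.$$
Our hypothesis gives $n\geq100e^2-1\geq(10e-2)^2$. Choose a smooth curve $\Gamma:\gamma=0$ of degree $r$ which is transversal to $C_2$ and to $F=0$, and which avoids $\Sigma$, $Z$ and the zeros of $\al$. It is not vertical, as it meets $F=0$ transversally outside $\Sigma$. In what follows, $g$ stands for $\gamma$ in Case I, and for either $\gamma$ or $\gamma f_2$ in Case II.

We first show that the scheme defined by $K_g$ has length at most $n$. Applying $\al$ to the Koszul syzygies of $g$, we see that $K_g$ contains the coordinates of $\nabla g\times\al$. They have degree
$$\rho=\deg g+2k-2\leq e+3k-2\leq10e-2.$$
We have $E\times(\nabla g\times\al)=-(\deg g)\,g\al$. So a common irreducible factor of these coordinates would divide $g$. It would also be vertical, since $\al$ and $\nabla g$ would be proportional along it. Hence there is no such factor, and the length is at most $\rho^2\leq n$ by B\'ezout's theorem.

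Next, let $F(p)\ne0$ and $\phi=G/F$. We claim that
\begin{equation}
\label{member}
\phi-\phi(p)\in K_{g,p}.
\end{equation}
If $p$ is a critical point of $\phi$, then $g(p)\ne0$ and $K_{g,p}$ is the maximal ideal $\mm_p$, by (ii). Otherwise, since $g=0$ has at most a node at $p$, we can choose local coordinates $X,Y$ at $p$ such that this curve is contained in $XY=0$ and $\phi_X(p)\ne0$. By \eqref{stalk}, the ideal $K_{g,p}$ contains $X\phi_X$, hence $X$, and it contains $Y\phi_Y$. In one variable, $\phi(0,Y)-\phi(p)$ is a multiple of $Y\phi_Y(0,Y)$. This proves \eqref{member}.

Finally, let $F(p)=0$ with $p\notin\Sigma$, and set $\phi=F/G$. If $p\notin Z$, then $F=0$ is smooth at $p$, and $g=0$ either misses $p$ or is transversal to $F=0$ there. So $K_{g,p}$ is the unit ideal. If $p\in Z$, then (i) gives
\begin{equation}
\label{atZ}
\begin{aligned}
&K_{\gamma,p}=\mm_p&&\text{in Case I},\\
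&K_{\gamma,p}=(1)\ \text{ and }\ K_{\gamma f_2,p}=\mm_p&&\text{in Case II}.
\end{aligned}
\end{equation}
For the last equality, take local coordinates in which $C_2$ is $Y=0$. Then $\phi(X,0)$ has order $2$ and $\phi_Y(p)\ne0$, so $(\phi_X,Y\phi_Y)=\mm_p$.

\medskip

{\bf Step 3. The curve $C_1$.} Let $W$ be the zero set of $K_\gamma$ in Case I, and of $K_{\gamma f_2}\subset K_\gamma$ in Case II. It has at most $n$ points. So we can choose a product $h$ of $n$ distinct members of the pencil, which includes all the members through the points of $W\setminus\{F=0\}$, and which includes $F$ if and only if $s=t$. For the last requirement, note that $Z\subset W$ lies on $F=0$. The curve
$$A:\ \gamma h=0$$
is reduced, has degree $nk+r$, and has no common component with $C_2$.

At a base point $p$ we have $h\in\mm_p^n\subset K_{g,p}$, because $K_{g,p}$ has colength at most $n$. Together with Step 2, this shows that $h\in K_{g,p}$ for all $p\notin Z$. At the points of $Z$ the form $f_2$ vanishes, while $h$ vanishes only when $s=t$. By \eqref{atZ}, the saturated ideals attached to $A$ and to $A\cup C_2$ in Proposition \ref{propP} are as follows.
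$$
\begin{array}{c|c|c}
& A & A\cup C_2\\ \hline
s>t & (K_\gamma:h)=I_Z & (K_\gamma:hf_2)=S\\
s<t & (K_\gamma:h)=S & (K_{\gamma f_2}:h)=I_Z\\
s=t & (K_\gamma:h)=S & (K_{\gamma f_2}:h)=S
\end{array}
$$
In every case $\sigma\geq(n-2)k\geq10e-2\geq\rho$. Hence Proposition \ref{propP} (3) gives
$$t(A)=s-\min\{s,t\},\qquad t(A\cup C_2)=t-\min\{s,t\}.$$
It also shows that each of these two curves has first exponent $\rho\geq2k-1>j$, which exceeds its type.

If $\min\{s,t\}=0$, we take $C_1=A$. Otherwise, we let $C_1$ be the union of $A$ with a smooth curve of degree $\min\{s,t\}$ transversal to $A\cup C_2$. Then $\deg C_1=e_1$, and Corollary \ref{corS} gives $t(C_1)=s$ and $t(C_1\cup C_2)=t$. \qed

\end{document}
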